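\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsthm}

\newcommand{\Ga}{\mathbb G_a}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\cN}{\mathcal N}
\newcommand{\cU}{\mathcal U}
\newcommand{\cC}{\mathcal C}
\newcommand{\ps}[1]{[\![#1]\!]}
\newcommand{\der}[1]{\theta^{(#1)}}
\DeclareMathOperator{\trdeg}{trdeg}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Res}{Res}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{mainthm}{Main Theorem}
\theoremstyle{definition}
\newtheorem{exmp}[thm]{Example}

\begin{document}

\title[ID-Galois groups over perfect constants]{Iterative differential Galois groups over perfect fields of constants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the reduced Galois groups over an iterative differential field $L$ of positive characteristic whose field of constants $C\neq L$ is perfect and satisfies $\trdeg(L/C)<|C|^{\aleph_0}$. A reduced affine algebraic group scheme occurs if and only if it has a torsor over $L$ which is geometrically connected over $C$. In particular, all connected ones occur, and all of them occur if $C$ is large and $L$ is finitely generated.

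We also show that the bound on the transcendence degree is optimal for every $C$, and that the result fails over every imperfect field of constants.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Over a field of characteristic $p>0$, every $p$-th power is killed by every derivation. The Galois theory of linear differential equations is therefore built on iterative derivations, the basic example being $\theta_t(t)=t+T$ on $C(t)$. Matzat and van der Put \cite{MP1} set up this theory for algebraically closed constants. Maurischat \cite{Mau1} extended it to other fields of constants and to non-reduced Galois group schemes.

The inverse problem is to find the group schemes which are Galois groups over a given iterative differential field $L$ with constants $C$. For algebraically closed $C$, Matzat and van der Put realised all reduced affine algebraic group schemes over $C(t)$ \cite[Thm.~8.8]{MP2}, and Ernst \cite{Ern} solved embedding problems over function fields in one variable. Maurischat \cite[Thm.~4.1]{Mau4} then realised all reduced groups over every finitely generated $L\neq C$, still with $C$ algebraically closed. For perfect $C$, he treated infinitesimal and finite group schemes in \cite{Mau2,Mau3}. In characteristic zero, all linear algebraic groups are known to occur when $L\neq C$ is finitely generated and $C$ is a large field of infinite transcendence degree \cite{BHHP}.

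Here we remove from Maurischat's theorem both the algebraic closedness of $C$ and the finite generation of $L$. Recall that a field is \emph{large} if every smooth curve over it with one rational point has infinitely many. Algebraically closed fields, infinite algebraic extensions of $\mathbb F_p$ and non-trivially valued henselian fields are large.

\begin{mainthm}[Theorem \ref{thm:main} and Corollary \ref{cor:all}]
Let $(L,\theta)$ be an iterative differential field of characteristic $p>0$ with perfect field of constants $C\neq L$, and assume $\trdeg(L/C)<|C|^{\aleph_0}$. A reduced affine algebraic group scheme $G$ over $C$ is a Galois group over $(L,\theta)$ if and only if there is a $G$-torsor over $L$ which is geometrically connected as a scheme over $C$. In particular:
\begin{enumerate}
\item every connected reduced $G$ is a Galois group over $(L,\theta)$;
\item if $C$ is large and $L$ is finitely generated over $C$, every reduced $G$ is a Galois group over $(L,\theta)$.
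\end{enumerate}
\end{mainthm}

The criterion does not mention $\theta$, so the reduced Galois groups depend only on the field extension $L/C$. Countable transcendence degree is always allowed, and (1) applies for instance to $\mathbb F_p(t)$.

Both hypotheses are sharp. Over every imperfect field $C$ there is a smooth connected commutative group which is not a Galois group over $C(t)$ (Proposition~\ref{prop:imperfect}). For every $C$ there is an $L$ of transcendence degree $|C|^{\aleph_0}$ without any non-trivial Picard-Vessiot extension (Proposition~\ref{prop:bound}).

Two questions are not settled here. For perfect $C$ which is not large, we show that the conclusion of (2) is \emph{equivalent} to the regular solvability of all finite split embedding problems over $C$, an open conjecture of classical Galois theory \cite{DD}. For non-reduced groups we obtain only a lifting criterion (Corollary~\ref{cor:nonreduced}) and not a classification.

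The proofs in \cite{Mau4} and \cite{BHHP} transfer realisations from $C(t)$ to $L$ by the Kovacic trick. We work over $L$ itself. Starting with an iterative derivation on a $G$-torsor, we conjugate it by an infinite product of automorphisms of the torsor, and show that a general such product leaves no differential ideal. Using group elements defined over a sparse sequence of the subfields $L_\ell$ is an idea of Matzat and van der Put \cite{MP1,MP2}. The point here is that a given subspace can be stable for only very few products. This is proved in Section~\ref{sec:twist} and applied in Section~\ref{sec:inverse}. Section~\ref{sec:limits} contains the counterexamples.

\section{Notation}

All fields have characteristic $p>0$. By a {\bf group} over $C$ we mean an affine group scheme of finite type. Over a perfect field, ``reduced'' and ``smooth'' are the same for groups.

An {\bf iterative derivation} on a commutative ring $R$ is a homomorphism $\theta=\sum_j\der jT^j:R\to R\ps T$ with $\der0=\mathrm{id}$ and $\der i\der j=\binom{i+j}{i}\der{i+j}$. We abbreviate ``iterative differential'' to ID, and write $R^\theta$ for the constants. Throughout, $(L,\theta)$ is an ID-field and $C=L^\theta$.

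We use the following standard facts (see \cite[Sect.~2]{MP1}, \cite[Sect.~2 and Lemma~4.2]{Mau4}). An iterative derivation of a field extends uniquely to every \'etale algebra, and in at most one way to an algebraic field extension. Since $\der j(x)^{p^k}=\der{jp^k}(x^{p^k})$, it follows that the algebraic closure in $L$ of an ID-subfield is an ID-subfield, and that $C$ is algebraically closed in $L$. For an ID-algebra $R$ over $L$, the map $L\otimes_CR^\theta\to R$ is injective.

For an ID-module $M$ over $L$, of any dimension, put
\[ M_\ell:=\{x\in M\mid \der j(x)=0\text{ for }0<j<p^\ell\}. \]
This defines in particular subfields $L=L_0\supseteq L_1\supseteq\cdots$. An $L$-subspace of $M$ is called {\bf $m$-stable} if it is stable under all $\der j$ with $j<p^m$.

\begin{lem}\label{lem:descent}
Assume $\der1\neq0$ on $L$, and let $m>\ell$.
\begin{enumerate}
\item The extension $L_\ell/L_m$ is purely inseparable of degree $p^{m-\ell}$, and is generated by any $\tau\in L_\ell\setminus L_{\ell+1}$.
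\item We have $M_\ell=L_\ell\otimes_{L_m}M_m$. A subspace $W\subseteq M$ is $m$-stable if and only if it is spanned by $W\cap M_m$.
\end{enumerate}
\end{lem}

\begin{proof}
If $\tau\in L_\ell\setminus L_{\ell+1}$, then $\tau^{p^i}\in L_{\ell+i}\setminus L_{\ell+i+1}$. So $\der{p^\ell}$ is a non-zero derivation of $L_\ell$ with kernel $L_{\ell+1}$, and its $p$-th power vanishes. On $M_\ell$, the map $\der{p^\ell}$ is a connection with vanishing $p$-th power and kernel $M_{\ell+1}$. Cartier descent gives $[L_\ell:L_{\ell+1}]=p$ and $M_\ell=L_\ell\otimes M_{\ell+1}$, and likewise for stable subspaces. Induction finishes the proof.
\end{proof}

\subsection*{Picard-Vessiot theory}

A {\bf Picard-Vessiot ring} (PV-ring) for a finite-dimensional ID-module $M$ is an ID-simple $L$-algebra $R$ with constants $C$, minimal such that $R\otimes_LM$ has a basis of constant elements. It is a domain, and its field of fractions has constants $C$. Its Galois group is $\Spec\bigl((R\otimes_LR)^\theta\bigr)$, and $\Spec R$ is a torsor under this group \cite[Sect.~10]{Mau1}. We call $G$ a {\bf Galois group over $L$} if it is the Galois group of some PV-ring.

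An {\bf ID-torsor} under a group $G$ is an ID-algebra $R$ over $L$ with a coaction $\rho:R\to R\otimes_CC[G]$ which makes $\Spec R$ a $G$-torsor over $L$ and commutes with $\theta$. Here $C[G]$ consists of constants.

Write $C[G]$ as an increasing union of finite-dimensional subcoalgebras $\cU_d$, and put
\[ V^{(d)}:=\rho^{-1}(R\otimes_C\cU_d)\qquad(d\geq0). \]
The torsor isomorphism $R\otimes_LR\cong R\otimes_CC[G]$ maps $R\otimes_LV^{(d)}$ onto $R\otimes_C\cU_d$. So the $V^{(d)}$ are finite-dimensional over $L$. They exhaust $R$, and are stable under all maps commuting with $\rho$.

\begin{lem}\label{lem:pv}
An ID-torsor $R$ under $G$ is a PV-ring with Galois group $G$ if and only if it is ID-simple and $R^\theta=C$.
\end{lem}

\begin{proof}
The conditions are necessary by definition. Conversely, choose $d$ such that $V=V^{(d)}$ generates $R$. A basis $(e_i)$ of $\cU_d$ is a basis of constant elements of $R\otimes_LV$. It is related to a basis $(v_j)$ of $V$ by the matrix $(y_{ji})$ with $\rho(v_j)=\sum_iy_{ji}\otimes e_i$. Applying the counit shows that the $y_{ji}$ generate $R$. Hence $R$ is a PV-ring for $V$, and $(R\otimes_LR)^\theta\cong(R\otimes_CC[G])^\theta=C[G]$.
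\end{proof}

\section{Twisting the iterative derivation of a torsor}\label{sec:twist}

In this section $C$ is arbitrary and $\der1\neq0$ on $L$. We fix a group $G$ over $C$, not necessarily reduced, a smooth connected normal subgroup $N$, and an ID-torsor $R$ under $G$.

By Lemma~\ref{lem:descent}, $P_\ell:=\Spec R_\ell$ is a $G$-torsor over $L_\ell$, and $P_\ell=P_m\otimes L_\ell$ for $m\geq\ell$. Let $\cN_\ell$ be the group scheme of those automorphisms of the $L_\ell$-algebra $R_\ell$ which commute with $\rho$ and fix $R_\ell^N$. It is the twist of $N$ by $P_\ell$, hence smooth and geometrically connected, and $\cN_\ell=\cN_m\otimes L_\ell$. Put $\cN:=\cN_0$. Then $\Spec R\to\Spec R^N$ is a torsor under $\cN$, and $\cN$ acts on every $V^{(d)}$.

An element of $\cN_\ell(L_\ell)$ acts on $R=L\otimes_{L_\ell}R_\ell$ through the second factor. It therefore commutes with $\der j$ for $j<p^\ell$.

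\begin{thm}\label{thm:twist}
Assume that $\trdeg(L/C)<|C|^{\aleph_0}$, that $R^N$ is ID-simple with constants $C$, and that each $\cN_\ell$ is unirational over $L_\ell$. Then there is an iterative derivation $\tilde\theta$ on $R$, equal to $\theta$ on $R^N$, such that $(R,\tilde\theta)$ is a PV-ring with Galois group $G$.
\end{thm}

We prepare the proof by a lemma on values of polynomials.

\begin{lem}\label{lem:values}
Let $K=k(\tau)$ be purely inseparable of degree $q$ over $k$. Let $\Phi_1,\dots,\Phi_e\in K[z_1,\dots,z_n]$ be linearly independent over $K$ and of degree less than $b$ in each variable, where $b^n\leq q$. Identify $K^n$ with $k^{nq}$ by the basis $1,\tau,\dots,\tau^{q-1}$. Then there is a non-zero polynomial $h$ over $k$ in $nq$ variables such that $\Phi_1(z),\dots,\Phi_e(z)$ are linearly independent over $k$ whenever $h(z)\neq0$.
\end{lem}

\begin{proof}
The coordinates of the $\Phi_i(z)$ form an $e\times q$ matrix of polynomials over $k$. We need a non-zero $e\times e$ minor, and may test this at a point over $\bar k$. So it suffices to find $z\in(K\otimes_k\bar k)^n$ for which the $\Phi_i(z)$ are linearly independent over $\bar k$.

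We have $K\otimes_k\bar k=\bar k[\varepsilon]/(\varepsilon^q)$. Write $\Phi_i(\varepsilon;z)$ for $\Phi_i$ with its coefficients in this ring. The polynomials $\Phi_i(0;z)$ are linearly independent over $\bar k$. The substitution $z(\varepsilon)=(\varepsilon,\varepsilon^b,\dots,\varepsilon^{b^{n-1}})$ sends the monomials that can occur to distinct powers $\varepsilon^j$ with $j<q$. Thus the elements $\Phi_i(c\varepsilon;z(\varepsilon))$ are linearly independent for $c=0$, and hence for some $c\in\bar k^\times$. Applying the automorphism $\varepsilon\mapsto\varepsilon/c$, we see that $z(\varepsilon/c)$ is as required.
\end{proof}

Suppose that $\cN_\ell$ is unirational, and choose a dominant morphism $\gamma:D\to\cN_\ell$, where $D=\{f\neq0\}\subseteq\mathbb A^r_{L_\ell}$. For $m>\ell$ and $s=rp^{m-\ell}$, a basis of $L_\ell/L_m$ as in Lemma~\ref{lem:values} gives a linear bijection $L_m^s\to L_\ell^r$, $x\mapsto z(x)$. We call $x$ {\bf admissible} if $f(z(x))\neq0$, and then put
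\[ g(x):=\gamma(z(x))\in\cN_\ell(L_\ell). \]
In a basis of any $V^{(d)}$, the matrix entries of $g(x)^{\pm1}$ are polynomials in $x$ over $L$, divided by powers of $f(z(x))$.

\begin{prop}\label{prop:pairs}
Let $V=V^{(d)}$. There are $m>\ell$ and a non-zero polynomial $h$ on $L_m^s\times L_m^s$ with the following property. If $h(x,x')\neq0$, then $x$ and $x'$ are admissible, and every subspace $W\subseteq V$ for which both $g(x)^{-1}W$ and $g(x')^{-1}W$ are $m$-stable is stable under the group scheme $\cN$.
\end{prop}

\begin{proof}
For $m\geq\ell$, let $\cC_m\subseteq L_m[\cN_m]$ be the span of the matrix coefficients of the representation $V_m$. Then $\cC_\ell=L_\ell\otimes_{L_m}\cC_m$. The morphism
\[ \eta:D\times D\to\cN_\ell,\qquad (z,z')\mapsto\gamma(z')^{-1}\gamma(z), \]
is dominant, so $\eta^*$ is injective. Choose $a$ and $b$ such that $(f(z)f(z'))^a\eta^*\cC_\ell$ consists of polynomials of degree less than $b$ in each variable. Then choose $m>\ell$ with $p^{m-\ell}\geq b^{2r}$.

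Apply Lemma~\ref{lem:values} to the polynomials which come from an $L_m$-basis of $\cC_m$. Multiply the resulting $h$ by $f_0(x)f_0(x')$, where $f_0$ is a non-zero coordinate of $f(z(x))$ with respect to the basis of $L_\ell/L_m$. If now $h(x,x')\neq0$, then $x,x'$ are admissible, and no non-zero element of $\cC_m$ vanishes at $\nu:=g(x')^{-1}g(x)$.

Suppose that $W_1=g(x)^{-1}W$ and $W_2=g(x')^{-1}W$ are $m$-stable. By Lemma~\ref{lem:descent} they are defined over $L_m$, and $\nu W_1=W_2$. Let $w\in W_1\cap V_m$, and let $\varphi$ be a linear form on $V_m$ which kills $W_2\cap V_m$. The matrix coefficient $n\mapsto\varphi(nw)$ lies in $\cC_m$ and vanishes at $\nu$, so it is zero. Hence all points of $\cN$, with values in any $L$-algebra, map $W_1$ into $W_2$. Taking the identity gives $W_1=W_2$. So $W_1$ is $\cN$-stable, and $W=g(x)W_1=W_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:twist}]
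Put $\ell_0=0$. For $i=0,1,2,\dots$, apply Proposition~\ref{prop:pairs} with $\ell=\ell_i$ and $V=V^{(i)}$, and denote the resulting data $m,s,f,g,h$ by $\ell_{i+1},s_i,f_i,g_i,h_i$.

Given a sequence $(x_i)$ of admissible parameters, put $u_i:=g_0(x_0)\cdots g_{i-1}(x_{i-1})$ and
\[ \tilde\theta^{(j)}:=u_i\circ\der j\circ u_i^{-1}\qquad\text{for any $i$ with }p^{\ell_i}>j. \]
This does not depend on $i$, because $g_i(x_i)$ commutes with $\der j$ for $j<p^{\ell_i}$. Each axiom of an iterative derivation involves finitely many $j$ at a time. So $\tilde\theta$ is an iterative derivation. It commutes with $\rho$ and equals $\theta$ on $R^N$.

Call a finite-dimensional subspace $W\subseteq R$ \emph{exceptional} if it is not $\cN$-stable. If $W\subseteq V^{(d)}$ is exceptional and $\tilde\theta$-stable, then for all $i\geq d$,
\begin{equation}\label{eq:key}
 W_i:=u_i^{-1}W\subseteq V^{(i)}\text{ is exceptional, and }g_i(x_i)^{-1}W_i\text{ is $\ell_{i+1}$-stable.}
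\end{equation}
Note that $W_i$ depends only on $W$ and $x_0,\dots,x_{i-1}$. We claim that $(x_i)$ can be chosen so that no exceptional subspace is $\tilde\theta$-stable. Let $\mu:=\max(\aleph_0,\trdeg(L/C))$.

\medskip
\emph{First case: $|C|\leq\mu$.} Then $|L|=\mu<|C|^{\aleph_0}\leq|L|^{\aleph_0}$, and all $L_m$ have cardinality $|L|$.

Over an infinite field $k$, a family of fewer than $|k|$ non-zero polynomials in $s$ variables has a common non-zero in $k^s$, as one sees by choosing one coordinate at a time. By transfinite recursion we therefore find a well-ordered set $X_i\subseteq L_{\ell_{i+1}}^{s_i}$ of cardinality $|L|$ such that $h_i(x,x')\neq0$ whenever $x<x'$ in $X_i$. Indeed, each new point $x'$ is chosen different from all earlier points $x$, with $h_i(x,x')\neq0$ for these, and such that $h_i(x',\cdot)$ is not the zero polynomial.

Consider sequences in $\prod_iX_i$, and fix an exceptional $W\subseteq V^{(d)}$. If $W$ is $\tilde\theta$-stable, then by \eqref{eq:key} and Proposition~\ref{prop:pairs}, each $x_i$ with $i\geq d$ is determined by its predecessors. So $W$ is stable for at most $|L|$ sequences. There are at most $|L|$ exceptional subspaces and there are $|L|^{\aleph_0}$ sequences, which proves the claim.

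\medskip
\emph{Second case: $|C|>\mu$.} Fix a countable $L$-basis of $R$ which contains a basis of every $V^{(d)}$. Choose an ID-subfield $E\subseteq L$ of cardinality $\mu$ which contains a transcendence basis of $L/C$, the matrix entries of all $\der j$, and the coefficients of all $f_i(z(x))$ and of the numerators in the matrices of all $g_i(x)^{\pm1}$. As $|C|>|E|$, we can choose $x_i\in C^{s_i}$ such that all coordinates of all $x_i$ are algebraically independent over $E$. These parameters are admissible.

Suppose that $W\subseteq V^{(d)}$ is exceptional and $\tilde\theta$-stable. The coordinates of a basis of $W$ are algebraic over $E(c_1,\dots,c_e)$ for some $c_1,\dots,c_e\in C$. Let $E'$ be the algebraic closure of this field in $L$. Then $E'_i:=E'(x_0,\dots,x_{i-1})$ is an ID-subfield, and $W_i$ has a basis $(w_a)$ with coordinates in $E'_i$.

Let $i\geq d$, and let $x\in C^{s_i}$ be admissible. Since $x$ is constant, the coordinates of the vectors
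\[ \der j\bigl(g_i(x)^{-1}w_a\bigr),\qquad 0\leq j<p^{\ell_{i+1}}, \]
are the values at $x$ of fixed rational functions over $E'_i$, whose denominators are powers of $f_i(z(x))$. The space $g_i(x)^{-1}W_i$ is $\ell_{i+1}$-stable if and only if all minors of size $\dim W+1$ of these vectors vanish.

These minors are not all identically zero. Indeed, $C$ is infinite, so $h_i(x,x')\neq0$ for some $x,x'\in C^{s_i}$, and Proposition~\ref{prop:pairs} would show that $W_i$ is not exceptional. By \eqref{eq:key} the minors vanish at $x_i$. Thus the coordinates of $x_i$ are algebraically dependent over $E'_i$ for every $i\geq d$. It follows that
\[ \sum_{j<i}s_j\ \leq\ \trdeg(E'_i/E)\ \leq\ e+\sum_{j<i}s_j-(i-d), \]
which is false for large $i$. This proves the claim.

\medskip
Choose $(x_i)$ as in the claim. A $\tilde\theta$-ideal $I$ of $R$ is the union of the $\tilde\theta$-stable spaces $I\cap V^{(d)}$, so it is $\cN$-stable. By descent along the $\cN$-torsor $\Spec R\to\Spec R^N$, it is generated by $I\cap R^N$. This is an ID-ideal of $R^N$, so $I=0$ or $I=R$.

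Suppose that $c\in R\setminus L$ is constant for $\tilde\theta$. The lines $Lc$ and $L(c+1)$ are $\tilde\theta$-stable, so $\cN$ acts on them by characters $\chi$ and $\chi'$. From $\chi c+1=\chi'(c+1)$ we get $\chi=1$. So $c$ is a constant of $R^N$, a contradiction. Hence $R^{\tilde\theta}=C$, and Lemma~\ref{lem:pv} applies.
\end{proof}

\section{Inverse Galois problem over perfect fields of constants}\label{sec:inverse}

We now prove the criterion stated in the introduction.

\begin{thm}\label{thm:main}
Let $(L,\theta)$ be an ID-field with perfect field of constants $C\neq L$ and $\trdeg(L/C)<|C|^{\aleph_0}$. A reduced group $G$ over $C$ is a Galois group over $L$ if and only if there is a $G$-torsor $P$ over $L$ such that $P\otimes_C\bar C$ is connected. In particular, every connected reduced group is a Galois group over $L$.
\end{thm}

The given torsor need not carry an iterative derivation. We will replace it by one induced from a finite \'etale subgroup. For this we use a theorem of Borel--Serre and Brion \cite[Thm.~1.1]{Bri}: for every group $H$ there is a finite subgroup scheme $F$ with $H=H^0F$. If $C$ is perfect and $H$ is reduced, we may replace $F$ by $F_{\rm red}$, which is \'etale.

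The following lemma is a variant of results of Chernousov, Gille and Reichstein \cite{CGR}.

\begin{lem}\label{lem:finite}
Let $C\subseteq K$ be perfect fields, $H$ a reduced group over $C$, and $P$ an $H$-torsor over $K$. Then $P$ is induced from a torsor under a finite \'etale subgroup of $H$ defined over $C$.
\end{lem}

\begin{proof}
The torsor $P$ is induced from a subgroup $H'$ if and only if $(P/H')(K)\neq\emptyset$. As $K$ is perfect, this can be checked on Galois-invariant $\bar K$-points. By induction it suffices, for $\dim H>0$, to find such a reduced $H'$ of smaller dimension. Let $S$ be a maximal torus of $H$.

If $S$ is not normal, its normaliser $H'$ has smaller dimension. The geometric points of $P/H'$ correspond Galois-equivariantly to the maximal tori of the twist of $H$ by $P$. One of these is defined over $K$ \cite[Thm.~18.2]{Bor}.

If $S$ is normal, then $H^0=S\times U$ with $U$ unipotent. Put $B=U$ if $S\neq1$, and $B=[U,U]$ otherwise. It suffices to reduce $P/B$ to a finite \'etale subgroup of $H/B$, and to take its preimage in $H$. So we may assume that $A:=H^0$ is a torus or a commutative unipotent group. Write $H=AF_0$ with $F_0$ finite \'etale. Then $P/F_0$ is a torsor under a $K$-form $A'$ of $A/(A\cap F_0)$.

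If $A$ is unipotent, this torsor is trivial, since $K$ is perfect. If $A$ is a torus, its class in $H^1(K,A')$ is killed by some $n\geq1$. Let $A_n$ be the reduced subgroup of those $a\in A$ with $a^n\in F_0$. It is finite and normal in $H$, so $F:=A_nF_0$ is finite \'etale. On $\bar K$-points, $P/F$ is the push-forward of $P/F_0$ along $n:A'\to A'$. Hence it has a $K$-point.
\end{proof}

\begin{lem}\label{lem:unirational}
Let $C$ be perfect, $G$ a reduced group over $C$, and $P$ a $G$-torsor over an arbitrary field $K\supseteq C$. Then the twist $G'$ of $G^0$ by $P$ is unirational over $K$.
\end{lem}

\begin{proof}
The unipotent radical of $G^0$ is defined over $C$, split, and normal in $G$. As $P$ is smooth, the twist $U'$ of this radical becomes split over a separable extension of $K$. So $U'$ is split over $K$ \cite[Thm.~B.3.4]{CGP}. Torsors under $U'$ over affine schemes are therefore trivial, and $G'\cong U'\times G'/U'$ as varieties. The first factor is an affine space. The second is reductive, hence unirational \cite[Thm.~18.2]{Bor}.
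\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $R$ be a PV-ring with Galois group $G$. Idempotents of an ID-ring are constant, and the constants of $R\otimes_C\bar C$ are $\bar C$. So $P=\Spec R$ is as required.

Conversely, let $P$ be given. As in the proof of \cite[Thm.~4.1]{Mau4}, we may assume $\der1\neq0$. Indeed, if $d$ is minimal with $\der{p^d}\neq0$, then $\theta$ takes values in $L\ps{T^{p^d}}$, and we replace $T^{p^d}$ by $T$. Undoing this substitution on a PV-ring gives a PV-ring with the same Galois group.

Apply Lemma~\ref{lem:finite} over the perfect closure of $L$. Finite \'etale schemes over $L$ and over its perfect closure are the same. So we obtain a finite \'etale subgroup $F\subseteq G$ and an $F$-torsor $Q$ over $L$ such that the induced $G$-torsor $\Spec R$ satisfies $\Spec R^{G^0}\cong P/G^0$. The unique extension of $\theta$ to the \'etale algebra $\mathcal O(Q)$ commutes with the coaction of $F$. Hence $R=(\mathcal O(Q)\otimes_CC[G])^F$ is an ID-torsor under $G$.

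The algebra $R^{G^0}\otimes_C\bar C$ is connected, and \'etale over the field $L\otimes_C\bar C$. So $R^{G^0}$ is a field in which $C$ is algebraically closed. Its constants are linearly disjoint from $L$, hence finite over $C$, hence equal to $C$. By Lemma~\ref{lem:unirational}, all hypotheses of Theorem~\ref{thm:twist} hold for $N=G^0$, and $G$ is a Galois group over $L$.

If $G$ is connected, the trivial torsor satisfies the criterion.
\end{proof}

For finitely generated fields we can say exactly when all smooth groups occur. The implication $(2)\Rightarrow(3)$ below uses Proposition~\ref{prop:imperfect}, whose proof is independent of this section.

\begin{cor}\label{cor:all}
For a field $C$ of characteristic $p$, the following are equivalent.
\begin{enumerate}
\item Every smooth group over $C$ is a Galois group over every finitely generated ID-field $L\neq C$ with constants $C$.
\item Every smooth group over $C$ is a Galois group over $(C(t),\theta_t)$.
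\item The field $C$ is perfect, and every finite \'etale group over $C$ has a torsor over $C(t)$ which is geometrically connected over $C$.
\end{enumerate}
These conditions hold for every perfect large field.
\end{cor}

\begin{proof}
Clearly (1) implies (2). By Proposition~\ref{prop:imperfect} and Theorem~\ref{thm:main}, (2) implies (3).

Assume (3), write $G=G^0F$ with $F$ finite \'etale, and choose $t\in L\setminus C$. We use the finite form of the Kovacic trick. The algebraic closure $L'$ of $\bar C(t)$ in $L\otimes_C\bar C$ is finite over $\bar C(t)$. Choose $r$ with $2^r>[L':\bar C(t)]$, and a geometrically connected $F^r$-torsor $Q_1\times\dots\times Q_r$ over $C(t)$. The $Q_i\otimes_C\bar C$ are the spectra of linearly disjoint Galois extensions $E_i$ of $\bar C(t)$. The fields $E_i\cap L'$ are linearly disjoint as well, so one of them is $\bar C(t)$. For this $i$, the $F$-torsor $Q=Q_i\otimes_{C(t)}L$ is geometrically connected over $C$. So is the induced $G$-torsor, being an image of $Q\times_CG^0$. Theorem~\ref{thm:main} gives (1).

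Finally, let $F$ be finite \'etale and split by a finite Galois extension $C'/C$. Geometrically connected $F$-torsors over $C(t)$ correspond to proper regular solutions of the split embedding problem
\[ F(C')\rtimes\Gal(C'/C)\longrightarrow\Gal(C'/C). \]
By Pop's theorem \cite[Main Theorem~A]{Pop}, every finite split embedding problem over a large field $C$ has a proper regular solution over $C(t)$.
\end{proof}

The last paragraph also identifies the second half of (3) with the conjecture of D\`ebes and Deschamps \cite{DD} for $C$. It includes the regular inverse Galois problem over $C$.

Theorem~\ref{thm:twist} also gives information about imperfect constants and non-reduced groups.

\begin{cor}\label{cor:nonreduced}
Let $C$ be arbitrary, $\der1\neq0$, and $\trdeg(L/C)<|C|^{\aleph_0}$.
\begin{enumerate}
\item Every smooth connected unirational group is a Galois group over $L$.
\item Let $G$ be any group, and $N$ a smooth connected normal subgroup generated by tori, for example a reductive one. Then $G$ is a Galois group over $L$ if and only if some PV-ring with Galois group $G/N$ is of the form $R^N$ for an ID-torsor $R$ under $G$. This holds if $G=NH$ for a subgroup $H$ which is a Galois group over $L$.
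\end{enumerate}
\end{cor}

\begin{proof}
For (1), apply Theorem~\ref{thm:twist} to $N=G$ and $R=L\otimes_CC[G]$.

In (2), necessity follows from the Galois correspondence. Being generated by tori is insensitive to field extensions and implies unirationality \cite[Prop.~A.2.11]{CGP}. So all $\cN_\ell$ are unirational, and Theorem~\ref{thm:twist} gives sufficiency. If $S$ is a PV-ring with Galois group $H$ and $G=NH$, the induced ID-torsor $R$ has $R^N=S^{H\cap N}$, which is a PV-ring with Galois group $G/N$.
\end{proof}

\section{Necessity of the hypotheses}\label{sec:limits}

\subsection*{Imperfect constants}

The group constructed below is not unirational. Groups of a similar kind appear in \cite[Sect.~11.3]{CGP}.

\begin{prop}\label{prop:imperfect}
Over every imperfect field $C$ there is a smooth connected commutative group of dimension $p+1$ which is not a Galois group over $(C(t),\theta_t)$.
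\end{prop}

\begin{proof}
Let $a\in C\setminus C^p$, $q=p^2$, and $C'=C(\alpha)$ with $\alpha^q=a$. For a $C$-algebra $A$, let $\partial$ be the derivation $\mathrm{id}\otimes d/d\alpha$ of $A\otimes_CC'$. The rule $\lambda(y)=\partial(y)/y$ defines a homomorphism
\[ \lambda:\Res_{C'/C}\Gm\longrightarrow\Res_{C'/C}\Ga. \]
Its kernel $\Res_{C(\alpha^p)/C}\Gm$ is smooth and connected of dimension $p$.

Since $\partial^p=0$, the operator $\partial+\lambda(y)=y^{-1}\circ\partial\circ y$ has vanishing $p$-th power. By Jacobson's formula, the image of $\lambda$ thus lies in the group $Y=\{\xi\mid\xi^p+\partial^{p-1}\xi=0\}$. The Lie algebra of $Y$ is $\ker\partial^{p-1}$, of dimension $q-p$, and this is also the dimension of the image. So $Y$ is smooth and the image is $Y^0$.

Let $S=C+C\alpha^{p-1}+C\alpha^{q-1}$, and let $\phi:C'\to C'/S$ be the projection. An element $\xi=x+v\alpha^{p-1}+w\alpha^{q-1}$ lies in $Y$ if and only if $v=x^p$ and $w=v^p+a^{p-1}w^p$. Hence $U:=Y\cap\ker\phi$ is the curve
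\begin{equation}\label{eq:curve}
 w=x^q+a^{p-1}w^p.
\end{equation}
It is smooth and geometrically irreducible, so $U\subseteq Y^0$. Therefore
\[ G:=\ker(\phi\lambda)=\lambda^{-1}(U) \]
is smooth and connected of dimension $p+1$, and $\lambda$ is not zero on $G$.

\medskip
Let $\pi$ run through the monic irreducible polynomials of $C'[t]$. They correspond bijectively to the monic irreducible polynomials $\bar\pi$ of $C[t]$. The coordinates of $\lambda(\pi)=\pi^{q-1}\partial(\pi)/\pi^q$ are proper fractions whose denominators are powers of $\bar\pi$. We first show that
\begin{equation}\label{eq:claim}
 \phi\lambda(\pi)=0\quad\Longrightarrow\quad\lambda(\pi)=0.
\end{equation}
If $\phi\lambda(\pi)=0$, then $\lambda(\pi)$ is a solution $(x,w)$ of \eqref{eq:curve} in $C(t)$. Choose a derivation $\delta$ of $C$ with $\delta(a^{p-1})=1$, and extend it by $\delta(t)=0$. Then $\delta(w)=w^p$. Suppose that $w$ has a pole of order $n>0$ at $\bar\pi$. By \eqref{eq:curve}, $x^q$ has a pole of order $pn$, so $p\mid n$. But then $\delta(w)$ has a pole of order at most $n$, contradicting $\delta(w)=w^p$. So the proper fraction $w$ is zero, and then $x=v=0$. This proves \eqref{eq:claim}.

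\medskip
Assume now that $R$ is a PV-ring over $L=C(t)$ with Galois group $G$. Here $L_\ell=C(t^{p^\ell})$. Let $z\in(C[G]\otimes C')^\times$ be the tautological point. By Hilbert's Theorem 90, the $\Res_{C'/C}\Gm$-torsor induced by $\Spec R_\ell$ is trivial. So there are $y_\ell\in(R_\ell\otimes C')^\times$ with $\rho(y_\ell)=y_\ell z$. Put
\[ b_\ell:=y_0/y_\ell=c_\ell\prod_\pi\pi^{n_\pi(\ell)}\in C'(t)^\times,\qquad c_\ell\in C'^\times. \]
For $m\geq\ell$ we have $b_m/b_\ell\in C'(t^{p^\ell})$. If $\pi\notin C'[t^{p^\ell}]$, the order at $\pi$ of such an element is divisible by $p$. So there are $n_\pi\in\{0,\dots,p-1\}$ with
\begin{equation}\label{eq:orders}
 n_\pi(\ell)\equiv n_\pi \pmod p\qquad\text{whenever }\pi\notin C'[t^{p^\ell}].
\end{equation}

Since $\phi\lambda(z)=0$, the element $\phi\lambda(y_\ell)$ is $G$-invariant, so its coordinates lie in $L_\ell$. Put $f:=\phi\lambda(y_0)=\phi\lambda(b_\ell)+\phi\lambda(y_\ell)$. Write $[\,\cdot\,]_\pi$ for the part at $\bar\pi$ of the partial fraction decomposition, applied to each coordinate. This operator preserves $L_\ell$. Hence the coordinates of $[f]_\pi-n_\pi\phi\lambda(\pi)$ lie in $L_\ell$ for all large $\ell$. They are constant proper fractions, so they vanish.

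As $f$ has only finitely many poles, \eqref{eq:claim} shows that $n_\pi\lambda(\pi)\neq0$ for only finitely many $\pi$. Let $b$ be the product of the $\pi^{n_\pi}$ over these $\pi$. By \eqref{eq:orders},
\[ \lambda(b_\ell/b)=\lambda(c_\ell)+\sum_\pi\bigl(n_\pi(\ell)-n_\pi\bigr)\lambda(\pi)\in C'(t^{p^\ell}). \]
So $\lambda(y_0/b)=\lambda(b_\ell/b)+\lambda(y_\ell)$ lies in $R_\ell\otimes C'$ for every $\ell$, and thus in $R^\theta\otimes C'=C'$. In particular it is $G$-invariant, which means $\lambda(z)=0$. This is a contradiction.
\end{proof}

\subsection*{The transcendence degree}

\begin{prop}\label{prop:bound}
For every field $C$ of characteristic $p$ there is an ID-field $L$ with constants $C$ and $\trdeg(L/C)=|C|^{\aleph_0}$ over which only the trivial group is a Galois group.
\end{prop}

\begin{proof}
Let $\kappa=|C|^{\aleph_0}$. Consider an ID-field $K$ with constants $C$ and $|K|\leq\kappa$. An ID-torsor over $K$ is described by countably many structure constants, so up to isomorphism there are at most $\kappa^{\aleph_0}=\kappa$ of them. By Lemma~\ref{lem:pv}, an ID-torsor which is not a PV-ring does not become one over an ID-extension of $K$ with constants $C$.

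Well-order the ID-torsors $R\neq K$ over $K$, and enlarge $K$ step by step, taking unions at limit steps. If $K'$ is the field reached so far and $R\otimes_KK'$ is a PV-ring, replace $K'$ by the field of fractions of this ring. Over the new field, $R$ has an ID-homomorphism onto the base field, so it is no longer ID-simple. In the end we obtain an ID-field $K^+$ with constants $C$ and $|K^+|\leq\kappa$, over which none of these torsors is a PV-ring.

Start with $C(t)$, apply $K\mapsto K^+$ along the first uncountable ordinal, and let $L$ be the union. Then $|L|\leq\kappa$. Every ID-torsor over $L$ is defined at some countable stage, so it is not a PV-ring unless it equals $L$. In particular $\Ga$ is not a Galois group, and Corollary~\ref{cor:nonreduced}(1) forces $\trdeg(L/C)=\kappa$.
\end{proof}

\subsection*{Non-reduced groups}

Let $C$ be perfect and $\der1\neq0$. If $L$ is a function field in one variable, then $L_1=L^p$, so $L$ has no proper purely inseparable ID-extension \cite[Prop.~4.1]{Mau2}. Looking at the fixed field of $G_{\rm red}$, we see that all Galois groups $G$ over $L$ are reduced. For these fields, Theorem~\ref{thm:main} therefore describes all Galois groups.

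In higher transcendence degree one might hope that $G$ is a Galois group as soon as $G_{\rm red}$ is connected and normal and $G/G_{\rm red}$ is a Galois group. This is false, so the lifting condition in Corollary~\ref{cor:nonreduced}(2) cannot be omitted.

\begin{exmp}
Let $C$ be algebraically closed, and let $E=C(t,u,v)$ be the field of fractions of a PV-ring over $C(t)$ with Galois group $\Ga^2$, acting by translations on $u$ and $v$. Then $I=\alpha_p\times\alpha_p$ is the Galois group of $E$ over $L=C(t,u^p,v^p)$.

The group $I$ also acts by translations on the algebra
\[ A=C\langle x,y\rangle/(xy-yx-1,\ x^p,\ y^p)\cong M_p(C). \]
This embeds $I$ into $\mathrm{PGL}_p$. Let $G\subseteq\mathrm{GL}_p$ be its preimage, so that $G_{\rm red}=\Gm$ and $G/G_{\rm red}=I$.

Suppose that $R$ is a PV-ring over $L$ with Galois group $G$. Then $R^{\Gm}$ is a field of degree $p^2$ over $L$ whose $p$-th powers lie in $L_1=E^p$. So $R^{\Gm}\cong E$ as ID-fields. The two actions of $I$ on $E$ differ by an element of $\mathrm{Aut}(I)=\mathrm{GL}_2(C)$, and after a linear change of $u,v$ they agree.

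The twisted algebra $(A\otimes_CE)^I$ contains $X=x-u$ and $Y=y-v$, which satisfy $XY-YX=1$, $X^p=-u^p$ and $Y^p=-v^p$. By dimensions, it is the division ring of fractions of the Weyl algebra over $C(t)$. But the torsor $\Spec E$ lifts to $G\subseteq\mathrm{GL}_p$, so this twisted algebra is $M_p(L)$. Hence $G$ is not a Galois group over $L$.
\end{exmp}

\end{document}
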